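\documentclass[11pt,reqno]{amsart}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bV}{\overline{V}}
\newcommand{\Sp}{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title{Severi's number and nodal deformations of ordinary multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

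\begin{document}

\begin{abstract}
We find the number of nodes into which a general ordinary $m$-fold point of a hypersurface in $\bbP^n$ can split. For $n,m\ge3$, with the single exception of triple points of surfaces, it equals $\binom{m+n-1}{n}-n-1$, whatever the degree of the hypersurface. This solves a problem of Ciliberto and Galati, in all dimensions. Every ordinary $m$-fold point yields at least as many nodes, and no ordinary quadruple or quintuple point of a surface yields more.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A point of multiplicity $m$ of a hypersurface $X\subset\bbP^n$ is called \emph{ordinary} if its projectivized tangent cone is smooth. An ordinary double point is a \emph{node}. An ordinary $m$-fold point of a plane curve counts for $\binom m2$ nodes: this is how many appear when its branches are moved apart. In higher dimension there are no branches to move. Assuming that $X$ is smooth elsewhere, one can still ask for the largest number $\delta(X)$ such that $X$ is a limit of hypersurfaces of the same degree with $\delta(X)$ nodes.

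For a general surface with an ordinary $m$-fold point, this problem was raised by Ciro Ciliberto and Concettina Galati \cite{CG}. They proved that $\delta(X)\ge\binom{m-1}2$, and obtained $4$, $16$, and $31$ nodes for $m=3$, $4$, and $5$. Remke Kloosterman \cite{Kloosterman} raised the lower bound to about $m^3/27$ and found one of about $m^n/(n+1)^n$ in any dimension. The upper bound in \cite{Kloosterman} comes from the semicontinuity of the spectrum. For surfaces it is about $23m^3/48$, and it equals $17$ and $32$ for $m=4$ and $5$.

In this paper we give the exact answer. Let
\begin{equation}\label{eq.s}
s=s(n,m)=\binom{m+n-1}{n}-n-1,
\end{equation}
and assume that $n,m\ge3$ and $(n,m)\ne(3,3)$. We show that, in any degree $d\ge m$, \emph{every} $X$ as above is a limit of hypersurfaces with exactly $\delta$ nodes for each $\delta\le s$, and that $\delta(X)=s$ for a \emph{general} $X$, see Theorem~\ref{th.main}. The number $s(3,m)=\binom{m+2}3-4$ has a history. In 1946, Francesco Severi \cite{Severi} claimed that it bounds the number of nodes of any surface of degree $m$, and a year later Beniamino Segre \cite{Segre} gave counterexamples. Thus, Severi's number turns out to be the correct answer to another question.

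The upper bound is a count of constants in the spirit of Severi. Such a count requires the nodes to impose independent conditions, and we derive this from Whitney's condition (a), see \S\ref{s.upper}. For the lower bound we shrink a nodal hypersurface of degree $m$ to a point, as is done for surfaces in \cite[Theorem 3.3]{CG}. Most of the work goes into finding a hypersurface whose nodes lie on no hypersurface of degree $m-1$ other than its first polars, see \S\ref{s.full}. Cubics, quartics, and quintic surfaces are covered by classical examples. In all other cases we use variants of Chmutov's Chebyshev hypersurfaces, see \cite{AGV,Chmutov}.

We also determine how many nodes a hypersurface with a prescribed general hyperplane section can have (Corollary~\ref{cor.sections}). Finally, we rule out the values $17$ and $32$ left open in \cite{Kloosterman} for all, not only general, quadruple and quintuple points of surfaces (Theorem~\ref{th.45}). We do not compute $\delta(X)$ for special points of higher multiplicity; this question involves the maximal number of nodes of a surface of degree $m$, see Remark~\ref{rem.special}.

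All varieties are defined over $\bbC$.

\section{Severi varieties}\label{s.Severi}

In this section, we prove the upper bound and reduce the lower bound to the existence of one hypersurface of degree $m$. We assume throughout that $n\ge3$ and $d\ge m\ge3$.

\subsection{Notation}\label{s.notation}
Let $R_d$ be the space of forms of degree $d$ in $n+1$ variables. We consider two constructible subsets of $R_d$. The \emph{Severi variety} $V_{d,\delta}$ consists of the equations of the hypersurfaces having $\delta$ nodes and no other singular points. The set $T_{d,m}$ consists of the equations of the hypersurfaces whose only singular point is an ordinary $m$-fold point.

The forms of multiplicity at least $m$ at a point $p$ constitute a subspace $L_p\subset R_d$ of codimension $\binom{m+n-1}n$. By Bertini's theorem, $T_{d,m}\cap L_p$ is open and dense in $L_p$. Letting $p$ vary, we see that $T_{d,m}$ is irreducible and
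\begin{equation}\label{eq.codim}
\operatorname{codim}T_{d,m}=s+1.
\end{equation}

\begin{convention}\label{conv.nodes}
A \emph{set of nodes} of a hypersurface need not contain all its singular points. The remaining singularities are arbitrary, and possibly non-isolated. A finite set $\Sigma\subset\bbP^n$ is called \emph{$k$-independent} if it imposes independent conditions on $R_k$. It is then $(k+1)$-independent as well.
\end{convention}

Let $\Sigma=\{q_1,\ldots,q_\delta\}$ be a set of nodes of $F\in R_d$, and choose an affine chart containing $\Sigma$. A polynomial $G\in R_d$ close to $F$ has a unique critical point $q_j(G)$ close to $q_j$. This point is nondegenerate and depends holomorphically on $G$. The critical values $c_j(G)=G(q_j(G))$ have differentials
\begin{equation}\label{eq.dc}
d_Gc_j(A)=A(q_j(G)),\qquad A\in R_d.
\end{equation}
We put $\Sigma(G)=\{q_1(G),\ldots,q_\delta(G)\}$ and denote by $W$ the set $c_1=\cdots=c_\delta=0$ in a small neighborhood of $F$. If $F\in V_{d,\delta}$, then $V_{d,\delta}$ coincides with $W$ near $F$.

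\subsection{The upper bound}\label{s.upper}
We use the following theorem of Whitney \cite[\S19]{Whitney}. Let $T$ be a proper irreducible subvariety of an irreducible variety $V\subset\bbC^N$, and let $x\in T$ be general. If smooth points $y_k\in V$ converge to $x$, and the tangent spaces to $V$ at $y_k$ converge, then their limit contains the tangent space to $T$ at $x$.

\begin{proposition}\label{prop.upper}
If $T_{d,m}\subset\bV_{d,\delta}$, then $\delta\le s$.
\end{proposition}

\begin{proof}
Let $V$ be an irreducible component of $\bV_{d,\delta}$ containing $T_{d,m}$. A general member of $V$ is nodal and $m\ge3$, so $T_{d,m}$ is not dense in $V$. By \eqref{eq.codim}, $\operatorname{codim}V\le s$. It suffices to show that $\operatorname{codim}V=\delta$.

Take a general $F\in T_{d,m}$, with the singular point $p$. Choose a sequence $F_k\to F$ of smooth points of $V$ near which $V$ coincides with $V_{d,\delta}$, and let $\Sigma_k$ be the set of all nodes of $F_k$. Passing to a subsequence, we may assume that the tangent spaces to $V$ at $F_k$ converge to a subspace $\tau\subset R_d$, and that the sets $\Sigma_k$ converge in the Hilbert scheme to a subscheme $Z\subset\bbP^n$ of length $\delta$. A limit of singular points is singular; hence, $Z$ is supported at $p$.

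By \eqref{eq.dc}, each form tangent to $V$ at $F_k$ vanishes on $\Sigma_k$. Therefore, each form in $\tau$ vanishes on $Z$. By Whitney's theorem, $\tau\supset L_p$. Since $d\ge m$, the forms in $L_p$ generate the ideal $\frakm_p^m\subset\calO_p$, so that $\calO_Z$ is a quotient of $\calO_p/\frakm_p^m$. It follows that $Z$ imposes independent conditions on $R_d$. This property is open in the Hilbert scheme, and so $\Sigma_k$ is $d$-independent for $k\gg0$. Now, \eqref{eq.dc} gives $\operatorname{codim}V=\delta$.
\end{proof}

\subsection{Shrinking the nodes to a point}\label{s.shrink}
The next lemma disposes of the unwanted singularities.

\begin{lemma}\label{lem.smoothing}
Let $\Sigma$ be a $(d-1)$-independent set of $\delta$ nodes of $F\in R_d$. Then $F$ is a limit of forms $G\in V_{d,\delta}$ whose nodes are $(d-1)$-independent.
\end{lemma}

\begin{proof}
The set $\Sigma(G)$ remains $(d-1)$-independent for $G$ close to $F$. By \eqref{eq.dc}, $W$ is a manifold, and its tangent space at $G$ consists of the forms vanishing on $\Sigma(G)$.

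These forms have no common zero $q\notin\Sigma(G)$. Indeed, take $A\in R_d$ with $A(q)\ne0$ and a linear form $\ell$ vanishing at $q$ but at no point of $\Sigma(G)$. There is $B\in R_{d-1}$ such that $A-\ell B$ vanishes on $\Sigma(G)$, and this form does not vanish at $q$.

Hence, the pairs $(G,q)\in W\times\bbP^n$ with $q\notin\Sigma(G)$ and $G(q)=0$ form a manifold, and $G$ is a regular value of its projection to $W$ if and only if the hypersurface $G=0$ is smooth outside $\Sigma(G)$. By Sard's theorem, such forms $G$ are dense in $W$.
\end{proof}

For nodal surfaces, the following statement is \cite[Theorem 3.3]{CG}.

\begin{proposition}\label{prop.shrink}
Assume that some hypersurface of degree $m$ in $\bbP^n$ has an $(m-1)$-independent set $\Sigma$ of $\delta$ nodes. Then $T_{d,m}\subset\bV_{d,\delta}$ for all $d\ge m$.
\end{proposition}

\begin{proof}
In an affine chart containing $\Sigma$, write the equation of the hypersurface as $\varphi+\psi_0$, where $\varphi$ is homogeneous of degree $m$ and $\deg\psi_0\le m-1$. Regard it as an element of $R_d$. By \eqref{eq.dc}, the map $(c_1,\ldots,c_\delta)$ is a submersion even if we vary only the terms of degree at most $m-1$.

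Let $p$ be the origin and $f=f_m+\cdots+f_d\in L_p$, where $f_j$ is homogeneous of degree $j$ and $f_m$ is close to $\varphi$. By the implicit function theorem, for each small $t\ne0$ there is a polynomial $\psi_t$ of degree at most $m-1$, close to $\psi_0$, such that
$$
f_m+tf_{m+1}+\cdots+t^{d-m}f_d+\psi_t
$$
has a set of $\delta$ nodes close to $\Sigma$. Substituting $x/t$ for $x$ and multiplying by $t^m$, we find that
$$
f(x)+t^m\psi_t(x/t)
$$
has an $(m-1)$-independent set of $\delta$ nodes. By Lemma~\ref{lem.smoothing}, this polynomial lies in $\bV_{d,\delta}$. It tends to $f$ as $t\to0$. Thus, the algebraic set $\bV_{d,\delta}$ contains a nonempty subset of $L_p$ that is open in the classical topology. It then contains all of $L_p$ and, by projective invariance, $T_{d,m}$.
\end{proof}

\section{Full sets of nodes}\label{s.full}

The nodes of $F\in R_m$ lie on the $n+1$ polars $\partial F/\partial x_i=0$, and $s=\dim R_{m-1}-(n+1)$. This suggests the following notion.

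\begin{defn}\label{def.full}
A set of nodes of a hypersurface of degree $m$ in $\bbP^n$ is \emph{full} if the forms of degree $m-1$ vanishing on it constitute a space of dimension at most $n+1$.
\end{defn}

A full set imposes at least $s$ conditions on $R_{m-1}$, so it has an $(m-1)$-independent subset of any size $\delta\le s$. In this section, we construct a full set for each pair $(n,m)\ne(3,3)$.

\subsection{Cubics, quartics, quintic surfaces}\label{s.small}
The cubics and quartics used here are due to C.~Segre, Kalker \cite{Kalker}, and Goryunov \cite{Goryunov}. Recall that a singular point $x$ of a form $F$ is a node if and only if the kernel of the Hessian matrix of $F$ at $x$ is spanned by $x$.

\begin{proposition}\label{prop.cubic}
Let $n\ge4$. Put $c=1$ if $n$ is even and $c=2$ if $n$ is odd. The points $x\in\{\pm1\}^{n+1}$ with $\sum x_i=c$ form a full set of nodes of the cubic
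$$
c^2\sum_{i=0}^nx_i^3-\Bigl(\sum_{i=0}^nx_i\Bigr)^3=0.
$$
\end{proposition}

\begin{proof}
The polars $c^2x_i^2-(\sum x_j)^2$ vanish at these points. A vector $v$ in the kernel of the Hessian matrix satisfies $cx_iv_i=\sum v_j$ for all $i$, and hence is proportional to $x$. So, the points are nodes.

Let $Q$ be a quadratic form vanishing at all of them. Since $c^2\ne n+1$, we can subtract a combination of the polars so that $Q=\sum_{i<j}b_{ij}x_ix_j$. We set $b_{ji}=b_{ij}$ and show that $Q=0$. Each of our points has at least two coordinates of each sign. Given distinct indices $i,j,k,l$, take a point with $x_i=-x_j$ and $x_k=-x_l$. The alternating sum of the values of $Q$ at the four points obtained from it by the transpositions $(ij)$, $(kl)$ gives
$$
b_{ik}-b_{il}-b_{jk}+b_{jl}=0.
$$
Therefore, $\beta_i=\frac12(b_{ij}+b_{ik}-b_{jk})$ does not depend on $j,k$, and $b_{ij}=\beta_i+\beta_j$. At our points, $Q=c\sum\beta_ix_i-\sum\beta_i$. Transposing two coordinates of opposite signs, we see that all $\beta_i$ have the same value $\beta$. Then $(c^2-n-1)\beta=0$, and $Q=0$.
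\end{proof}

\begin{proposition}\label{prop.quartic}
Let $n\ge3$. The points with three coordinates equal to $\pm1$ and all others equal to $0$ form a full set of nodes of the quartic
$$
3\sum_{i=0}^nx_i^4-\Bigl(\sum_{i=0}^nx_i^2\Bigr)^2=0.
$$
\end{proposition}

\begin{proof}
The polars $x_i(3x_i^2-\sum x_j^2)$ vanish at these points. The Hessian matrix at such a point $x$ is the direct sum of the $(3\times3)$-block $24I-8xx^t$ and the block $-12I$, so $x$ is a node.

The set is invariant under sign changes. Hence, the space of cubic forms vanishing on it is spanned by common eigenvectors of the sign changes, which are of the form $x_ix_jx_k$, with distinct indices, or $x_i\sum_j\lambda_jx_j^2$. The former do not vanish on the set. The latter do if and only if $\lambda_i+\lambda_j+\lambda_k=0$ for all distinct $j,k\ne i$. Since $n\ge3$, this leaves a one-dimensional space for each $i$.
\end{proof}

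\begin{observation}\label{obs.quintic}
There is a quintic surface whose singular locus consists of $31=s(3,5)$ nodes, see \cite{Togliatti,Beauville}. The nodes of a nodal surface of degree $m$ are $k$-independent for all $k>\frac32m-4$: this is the vanishing theorem of Dimca and Saito \cite{DS}, translated into the language of linear systems by \cite{Dimca}. Taking $k=4$, we see that the $31$ nodes form a full set. This case is also treated in \cite{CG}.
\end{observation}

\subsection{Chebyshev hypersurfaces}\label{s.Chebyshev}
From now on $m\ge5$. Let $r=n-1$ and denote the coordinates in $\bbP^n$ by $x_0,x_1,y_1,\ldots,y_r$. Define the polynomial $D(y,t)$ by the identity $D(a+b,ab)=a^m+b^m$. We consider forms
\begin{equation}\label{eq.F}
F=H(x_0,x_1)+\sum_{i=1}^rD(y_i,x_0x_1),
\end{equation}
where $H$ is a binary form of degree $m$. (In Chmutov's construction, one has $x_0^2$ in place of $x_0x_1$.) The substitution $x_0=u$, $x_1=u^{-1}$ defines an \'etale map $\bbC^*\times\bbC^r\to\bbP^n$, under which $F$ becomes
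$$
h(u)+\sum_{i=1}^rD(y_i,1),\qquad h(u)=H(u,u^{-1}).
$$
Since $D(2\cos\theta,1)=2\cos m\theta$, the critical points of $D(y,1)$ are nondegenerate and form the set
$$
C=\{2\cos(j\pi/m)\,|\,j=1,\ldots,m-1\}.
$$
The critical values are $2\eps(y)$, where $\eps(2\cos(j\pi/m))=(-1)^j$. We abbreviate $\eps_i=\eps(y_i)$. Thus, $F$ has nodes at the images of the points of
\begin{equation}\label{eq.Sigma}
\Sigma=\Bigl\{(u,y)\in\bbC^*\times C^r\Bigm|h'(u)=0,\ h''(u)\ne0,\ h(u)+2\sum_{i=1}^r\eps_i=0\Bigr\}.
\end{equation}

Let $S_k$ be the polynomial of degree $k$ such that $S_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. On the set $C$ we have
\begin{equation}\label{eq.fold}
S_{m-1}=0,\qquad S_{m-2-k}=-\eps S_k\quad(0\le k\le m-2).
\end{equation}
Our substitution embeds $R_{m-1}$ into the span of the products
$$
u^{a_0}S_{a_1}(y_1)\cdots S_{a_r}(y_r)
$$
of \emph{degree} $|a_0|+a_1+\cdots+a_r\le m-1$. Among them are the $r=n-1$ polynomials $S_{m-1}(y_i)$, which vanish on $\Sigma$. Denote by $A$ the span of all the others, that is, of those with $a_1,\ldots,a_r\le m-2$.

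\begin{observation}\label{obs.A}
The image of $\Sigma$ is a full set of nodes provided that the elements of $A$ vanishing on $\Sigma$ form a space of dimension at most $2$.
\end{observation}

\begin{proposition}\label{prop.Chebyshev}
Let $m\ge5$, and assume that $n\ge4$, or that $n=3$ and $m$ is even. Then some hypersurface \eqref{eq.F} has a full set of nodes.
\end{proposition}

\begin{proof}
Take $H=w(x_0^m+x_1^m)+2\kappa(x_0x_1)^{m/2}$, where
$$
(w,\kappa)=\begin{cases}(1,0)&\text{if $n$ is even},\\(2,0)&\text{if $n\ge5$ is odd},\\(1,1)&\text{if $n=3$}.\end{cases}
$$
The critical points of $h$ are nondegenerate and form the group $\mu_{2m}$ of roots of unity. Put $\eps_0=u^m$. Then $\Sigma$ is the subset of the grid $\Gamma=\mu_{2m}\times C^r$ on which the vector $(\eps_0,\ldots,\eps_r)$ belongs to
$$
\Omega=\{\pm1\}^{r+1}\cap\{\Lambda=0\},\qquad\Lambda=w\eps_0+\eps_1+\cdots+\eps_r+\kappa.
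$$
We need three properties of $\Omega$:
\begin{enumerate}
\item\label{O.span} its affine span is the hyperplane $\Lambda=0$;
\item\label{O.two} for $i\ne j$, the pair $(\eps_i,\eps_j)$ takes both values $(-1,\pm1)$ on $\Omega$;
\item\label{O.four} if $n\ge4$, this pair takes all four values.
\end{enumerate}
For $n=3$, the set $\Omega$ consists of the three vectors with exactly one plus sign, and the claims are clear. For $n\ge4$, the number of plus signs among $\eps_1,\ldots,\eps_r$ is $(r-w\eps_0)/2$, and they can be placed arbitrarily. The two values of this number are distinct and lie between $1$ and $r-1$, which implies all three properties.

Next, we split the space of functions on $\Gamma$ into blocks. Consider the integral vectors $k=(k_0,\ldots,k_r)$ with
$$
-m/2<k_0\le m/2,\qquad0\le k_i\le(m-2)/2\quad(i\ge1),
$$
and let $\varphi_k=u^{k_0}S_{k_1}(y_1)\cdots S_{k_r}(y_r)$. Call an index $i\ge1$ \emph{middle} if $k_i=(m-2)/2$. In this case $\eps_i\varphi_k=-\varphi_k$ by \eqref{eq.fold}. The products $u^{a_0}\prod S_{a_i}(y_i)$ with $-m<a_0\le m$ and $a_i\le m-2$ form a basis of the functions on $\Gamma$. By \eqref{eq.fold} again, up to sign they are precisely the functions
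$$
\varphi_k\eps_J,\qquad\eps_J=\prod_{i\in J}\eps_i,
$$
where $J\subset\{0,\ldots,r\}$ contains no middle index. The space $A$ is identified with the span of those of them that satisfy
\begin{equation}\label{eq.degree}
\sum_{i\notin J}|k_i|+\sum_{i\in J}k_i^*\le m-1,
\end{equation}
where $k_0^*=m-|k_0|$ and $k_i^*=m-2-k_i$ for $i\ge1$.

For a fixed $k$, the span of all $\varphi_k\eps_J$ is stable under multiplication by each $\eps_i$. As a module over the polynomials in $\eps_0,\ldots,\eps_r$, it is isomorphic to the space of functions on the face $\Phi_k$ of the cube $\{\pm1\}^{r+1}$ defined by $\eps_i=-1$ for all middle $i$.

Let $g=\sum_k\varphi_kp_k\in A$ vanish on $\Sigma$, where $p_k$ is a combination of the monomials $\eps_J$ allowed by \eqref{eq.degree}. The characteristic function of $\Sigma$ is a polynomial in the $\eps_i$, and it annihilates $g$. Hence, it annihilates each summand, that is, $p_k$ vanishes on $\Omega\cap\Phi_k$. Fix $k$ and distinguish three cases.

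\smallskip
\underline{Case 1}: there is a middle index $i$.

\smallskip
Then $m\ge6$ is even, and the other indices contribute at most $m/2$ to \eqref{eq.degree}. An index in $J$ contributes at least $m/2$, and a middle index contributes $m/2-1\ge2$. If there is a second middle index, then there is no third one and $p_k$ is a constant. Otherwise, an allowed set $J\ne\varnothing$ is of the form $\{l\}$, where $k_l^*=m/2$ and $k_j=0$ for $j\ne i,l$. Here $k_l\ne0$, so $l$ is determined by $k$, and $p_k$ depends on $\eps_l$ only. Either way, $p_k=0$ by \eqref{O.two}.

\smallskip
\underline{Case 2}: there is no middle index, and a set $J$ with $|J|\ge2$ is allowed.

\smallskip
We have $k_l^*\ge(m-1)/2$ for all $l$, with strict inequality for $l=0$. Hence, $m$ is odd, $J=\{i,j\}$ does not contain $0$, $k_i=k_j=(m-3)/2$, and all other entries of $k$ vanish. For a set containing any other index, the left hand side of \eqref{eq.degree} is at least $(m-3)+(m-2)>m-1$. So, $p_k$ depends on $\eps_i,\eps_j$ only. Since $m$ is odd, we have $n\ge4$, and $p_k=0$ by \eqref{O.four}.

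\smallskip
\underline{Case 3}: there is no middle index, and only sets with $|J|\le1$ are allowed.

\smallskip
By \eqref{O.span}, $p_k$ is a scalar multiple of $\Lambda$. If it is not zero, all one-element sets are allowed. With $K=|k_0|+k_1+\cdots+k_r$, this means that
$$
K-2|k_0|\le-1,\qquad K-2k_i\le1\quad(i=1,\ldots,r).
$$
Adding these inequalities, we get $K\le|k_0|+k_i$ for each $i\ge1$. As $r\ge2$, it follows that $k_1=\cdots=k_r=0$, and then $k_0=\pm1$.

\smallskip
Thus, $g$ is a combination of $u\Lambda$ and $u^{-1}\Lambda$, and Observation~\ref{obs.A} applies.
\end{proof}

\subsection{Surfaces of odd degree}\label{s.odd}
Let $n=3$ and $m=2q+1\ge7$. The term $(x_0x_1)^{m/2}$ is no longer available, and we look for a function $h$ with the three critical values $0,\pm4$. We say that a Laurent polynomial in $u$ has degree at most $e$ if it involves only the powers $u^a$ with $|a|\le e$. Unless it is zero, it has at most $2e$ roots in $\bbC^*$.

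\begin{lemma}\label{lem.h}
There is a binary form $H$ of degree $m$ such that
$$
h(u)=\lambda(u^m+cu^{m-2}+\cdots+cu^{2-m}+u^{-m}),\qquad\lambda\ne0,\quad|c|<m,
$$
and $h$ has $2m$ nondegenerate critical points. They split into sets $Z_+$, $Z_0$, $Z_-$ of sizes $q+1$, $2q$, $q+1$, on which $h$ equals $4$, $0$, $-4$, respectively.
\end{lemma}

\begin{proof}
We use a theorem of Davis \cite{Davis}, see also \cite{MT}. Let $v_1,\ldots,v_{m-1}$ be real numbers whose consecutive differences are nonzero and alternate in sign. Then there is a real polynomial $P$ of degree $m$ with $m-1$ distinct real critical points and with these critical values, in this order. It is unique up to a substitution $x\mapsto ax+b$ with $a>0$.

Apply this to the antisymmetric sequence of length $2q$ whose second half is $4,0,4,0,\ldots$. The polynomial $-P(-x)$ has the same sequence of critical values and the same leading coefficient as $P(x)$. By the uniqueness, $P$ becomes odd after a translation. To the right of the last critical point, $P$ is monotone and attains the next term of the sequence $4,0,4,0,\ldots$. We rescale $x$ so that this happens at $x=2$.

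Put $h(u)=P(u+u^{-1})$. It involves only odd powers of $u$, and hence comes from a binary form of degree $m$. Its critical points are $\pm1$ and the two pre-images of each critical point of $P$. These are $2m$ distinct points of the unit circle; in particular, they are nondegenerate. The $m$ of them in the right half-plane have values $4,0,4,\ldots,0,4$, and $h(-u)=-h(u)$. This gives the sizes of $Z_\pm$ and $Z_0$.

The double roots at the points of $Z_0$ and the simple roots $\pm\sqrt{-1}$ account for all $4q+2=2m$ roots of $h$. Therefore, $u^mh=\lambda\prod_{j=1}^m(u^2-z_j)$, where the numbers $z_j$ have absolute value $1$ and are not all equal. So, $|c|=|\sum z_j|<m$.
\end{proof}

\begin{proposition}\label{prop.odd}
For $m\ge7$ odd and $H$ as in Lemma~\ref{lem.h}, the surface \eqref{eq.F} has a full set of nodes.
\end{proposition}

\begin{proof}
By \eqref{eq.fold}, an element $g\in A$, regarded as a function on $\bbC^*\times C^2$, is a sum of terms
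$$
S_k(y_1)S_l(y_2)\,(\alpha+\beta\eps_1+\gamma\eps_2+\eta\eps_1\eps_2),\qquad0\le k,l\le q-1.
$$
Here $\alpha,\beta,\gamma,\eta$ are Laurent polynomials in $u$, depending on $(k,l)$, such that
$$
\begin{alignedat}{2}
\deg\alpha&\le2q-k-l,\qquad&\deg\beta&\le1+k-l,\\
\deg\eta&\le k+l-2q+2,\qquad&\deg\gamma&\le1+l-k.
\end{alignedat}
$$
A negative bound means that the polynomial is zero. In particular, $\eta=0$ unless $k=l=q-1$.

Each of the two level sets of $\eps$ consists of $q$ points, and $S_0,\ldots,S_{q-1}$ are linearly independent on it. Hence, if $g$ vanishes on the set \eqref{eq.Sigma}, then for each pair $(k,l)$
\begin{equation}\label{eq.conditions}
\alpha=\eta,\ \ \beta=\gamma\ \ \text{on $Z_0$},\qquad\alpha+\eta=\pm(\beta+\gamma)\ \ \text{on $Z_\pm$}.
\end{equation}
Since $\deg\alpha\le m-1$, these $2m$ conditions determine $\alpha$ in terms of $\beta,\gamma,\eta$. Note also that, if $|k-l|\le1$, then $\beta-\gamma$ has degree at most $2$ and at least $2q\ge6$ roots, so that $\beta=\gamma$.

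\smallskip
\underline{Case 1}: $|k-l|\ge2$; say, $k>l$.

\smallskip
Then $\gamma=\eta=0$, and $\beta$ has degree at most $q$ and vanishes on $Z_0$. Suppose that $\beta\ne0$. Then $(k,l)=(q-1,0)$, and $u^q\beta$ is a polynomial of degree $2q$ whose set of roots is $Z_0$. Since $\alpha$ has degree at most $q+1$ and vanishes on $Z_0$, the ratio $\alpha/\beta$ is a Laurent polynomial of degree at most $1$. It equals $1$ at the $q+1>2$ points of $Z_+$, and hence identically. But it equals $-1$ on $Z_-$. Thus, $\beta=0$, and the term vanishes.

\smallskip
\underline{Case 2}: $k=l=q-1$.

\smallskip
Now $\eta$ is a constant, and $\alpha-\eta$ has degree at most $2$ and vanishes on $Z_0$. So, $\alpha=\eta$, and \eqref{eq.conditions} says that $\beta=\pm\eta$ on $Z_\pm$. As $\deg\beta\le1$, both equalities hold identically. The term vanishes again.

\smallskip
\underline{Case 3}: $|k-l|\le1$ and $(k,l)\ne(q-1,q-1)$.

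\smallskip
We have $\eta=0$ and $\beta=\gamma=b_1u+b_0+b_{-1}u^{-1}$. By \eqref{eq.conditions}, $\beta h-2\alpha$ vanishes at all critical points of $h$. Therefore,
$$
\beta h-2\alpha=(e_1u+e_0+e_{-1}u^{-1})\cdot uh'(u)
$$
for some constants $e_j$. Comparing the coefficients of $u^{\pm(m+1)}$ and $u^{\pm m}$, we find that $b_{\pm1}=\pm me_{\pm1}$ and $b_0=me_0=-me_0$, so that $b_0=0$. Then the coefficients of $u^{m-1}$ and $u^{1-m}$ in $\alpha$ are
$$
\lambda\Bigl(\frac cm\,b_1+b_{-1}\Bigr)\quad\text{and}\quad\lambda\Bigl(b_1+\frac cm\,b_{-1}\Bigr).
$$
If $(k,l)\ne(0,0)$, then $\deg\alpha\le m-2$ and both are zero. Since $|c|<m$, we get $\beta=0$, and the term vanishes.

\smallskip
Only the term with $(k,l)=(0,0)$ survives, and it is determined by the two numbers $b_{\pm1}$. We conclude by Observation~\ref{obs.A}.
\end{proof}

\section{The number of nodes}\label{s.main}

\subsection{General multiple points}\label{s.general}
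We can now prove the main result.

\begin{theorem}\label{th.main}
Let $n\ge3$, $d\ge m\ge3$, and $(n,m)\ne(3,3)$. Then $T_{d,m}\subset\bV_{d,\delta}$ if and only if
$$
\delta\le s=\binom{m+n-1}n-n-1.
$$
In particular, $\delta(X)\ge s$ for every hypersurface $X\subset\bbP^n$ of degree $d$ whose only singularity is an ordinary $m$-fold point, and $\delta(X)=s$ for a general such $X$.
\end{theorem}

\begin{proof}
The necessity is Proposition~\ref{prop.upper}. Propositions~\ref{prop.cubic}, \ref{prop.quartic}, \ref{prop.Chebyshev}, \ref{prop.odd} and Observation~\ref{obs.quintic} provide a full set of nodes for each pair $(n,m)$ in question. It has an $(m-1)$-independent subset of any size $\delta\le s$, and Proposition~\ref{prop.shrink} gives the sufficiency. Finally, $T_{d,m}$ is irreducible and only finitely many of the sets $V_{d,\delta}$ are nonempty. Hence, a general member of $T_{d,m}$ lies in none of the sets $\bV_{d,\delta}$ with $\delta>s$.
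\end{proof}

\begin{remark}\label{rem.exception}
The exception is a genuine one. We have $s(3,3)=6$, whereas $\delta(X)=4$ for an ordinary triple point of a surface, see \cite{CG,Kloosterman}.
\end{remark}

\subsection{Hyperplane sections}\label{s.sections}
The case $d=m$ tells us when Severi's bound is valid and sharp for the hypersurfaces of degree $m$ themselves. Condition \eqref{c.regular} below defines the \emph{very regular} components of $V_{m,\delta}$ in the sense of \cite{CG}. In \cite{Kloosterman}, it is verified for $\delta$ of size about $(m/n)^n$; note that $s\sim m^n/n!$ as $m\to\infty$.

\begin{corollary}\label{cor.sections}
Let $n,m\ge3$ and $(n,m)\ne(3,3)$. The following conditions on an integer $\delta\ge0$ are equivalent:
\begin{enumerate}
\item\label{c.bound} $\delta\le s$;
\item\label{c.regular} the nodes of some member of $V_{m,\delta}$ are $(m-1)$-independent;
\item\label{c.section} a general hypersurface of degree $m$ in $\bbP^{n-1}$ is a hyperplane section of a member of $V_{m,\delta}$.
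\end{enumerate}
\end{corollary}

\begin{proof}
By \S\ref{s.full} and Lemma~\ref{lem.smoothing}, \eqref{c.bound} implies \eqref{c.regular}. Assume \eqref{c.regular}, and let the hyperplane $x_0=0$ miss the nodes. The nodes impose independent conditions on $x_0R_{m-1}$. By \eqref{eq.dc}, the map $G\mapsto G|_{x_0=0}$ is a submersion on $W$, and \eqref{c.section} follows. Finally, the forms $G(tx_0,x_1,\ldots,x_n)$ tend to the equation of the cone over a hyperplane section as $t\to0$. So, \eqref{c.section} implies that $T_{m,m}\subset\bV_{m,\delta}$, and \eqref{c.bound} follows from Proposition~\ref{prop.upper}.
\end{proof}

\begin{remark}\label{rem.special}
The word ``general'' cannot be dropped from Theorem~\ref{th.main}. By the last step of the proof above, the cone $X$ over a smooth plane section of a surface with $\delta$ nodes has $\delta(X)\ge\delta$. Barth's sextic \cite{Barth} gives $\delta(X)\ge65$, while $s(3,6)=52$. Chmutov's surfaces \cite{Chmutov} give about $5m^3/12$, while $s(3,m)\sim m^3/6$.
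\end{remark}

\section{Quadruple and quintuple points}\label{s.45}

In this section, $n=3$. We show that the jump described in Remark~\ref{rem.special} does not occur for $m=4,5$. The first step is to reverse the shrinking of \S\ref{s.shrink}.

\begin{lemma}\label{lem.rescale}
Let $f\in T_{d,m}\cap\bV_{d,\delta}$. Then there is a surface $Y$ of degree $m$ with isolated singularities, which is not a cone, and a decomposition $\delta=\sum_q\delta_q$ over the singular points of $Y$ such that each germ $(Y,q)$ has arbitrarily small deformations with $\delta_q$ nodes.
\end{lemma}

\begin{proof}
Write $f=f_m+\cdots+f_d$ in an affine chart centered at the singular point, and choose a sequence $f^{(k)}\in V_{d,\delta}$ converging to $f$. All nodes of $f^{(k)}$ tend to the origin. For a polynomial $g$ and a point $a\in\bbC^3$, denote by $g_{a,j}$ the homogeneous part of degree $j$ of $g(a+x)$, and put
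$$
\rho(g,a)=\max_{0\le j<m}\|g_{a,j}\|^{1/(m-j)}.
$$
This function is continuous, and it vanishes if and only if $g$ has multiplicity at least $m$ at $a$. Let $\rho_k$ be the minimum of $\rho(f^{(k)},\,\cdot\,)$ on the closed unit ball, attained at a point $a_k$. Then $\rho_k>0$, because $f^{(k)}$ is nodal. Besides, $\rho_k\le\rho(f^{(k)},0)\to0$, and hence $a_k\to0$. Consider the polynomials
$$
g^{(k)}(x)=\rho_k^{-m}f^{(k)}(a_k+\rho_kx).
$$
Their homogeneous parts of degree less than $m$ have norm at most $1$, those of degree $m$ tend to $f_m$, and those of higher degree tend to $0$. So, a subsequence converges to a polynomial $g$ of degree $m$ with the leading form $f_m$. It defines a surface $Y\subset\bbP^3$, which is smooth along the plane at infinity and, therefore, has isolated singularities. For any $b\in\bbC^3$ and $k\gg0$, the choice of $a_k$ gives
$$
\rho(g^{(k)},b)=\rho_k^{-1}\rho(f^{(k)},a_k+\rho_kb)\ge1.
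$$
Thus, $Y$ has no point of multiplicity $m$, that is, $Y$ is not a cone.

Since $f_m$ defines a smooth curve, there are constants $M_1,M_2>0$ such that, for $k\gg0$ and $1\le|x|\le\rho_k^{-1}$,
$$
|\nabla g^{(k)}(x)|\ge\bigl(M_1-M_2|x|^{-1}-M_2\rho_k|x|\bigr)|x|^{m-1}.
$$
At the nodes of $g^{(k)}$ we have $\rho_k|x|\to0$. Hence, all $\delta$ of them stay in a bounded set. Along a subsequence, they converge to singular points of $Y$.
\end{proof}

We normalize the spectrum $\Sp(Y,q)$ of an isolated surface singularity so that it lies in $(0,3)$; the spectrum of a node is $\{\frac32\}$. We need three known facts.
\begin{enumerate}
\item\label{f.St} The number of spectral values in a half-open interval $(a,a+1]$, summed over the singular points of a fiber, does not increase under a small deformation of an isolated singularity (Steenbrink \cite{Steenbrink}).
\item\label{f.Va} For a surface $Y\subset\bbP^3$ of degree $m$ with isolated singularities, the total number of spectral values in an open interval $(a,a+1)$ is at most the number of triples $k\in\{1,\ldots,m-1\}^3$ with $(k_1+k_2+k_3)/m$ in this interval (Varchenko \cite{Varchenko}).
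\item\label{f.lct} If, moreover, $m\ge4$ and $Y$ is not a cone, then the log canonical threshold of $Y$ at each point exceeds $3/m$ (de Fernex, Ein, and Musta\c t\u a \cite{dFEM}). Since this threshold equals $\min\{1,\min\Sp(Y,q)\}$, see \cite[\S9]{Kollar}, all spectral values exceed $3/m$.
\end{enumerate}

\begin{theorem}\label{th.45}
Let $X\subset\bbP^3$ be any surface whose only singularity is an ordinary $m$-fold point. Then $\delta(X)=16$ if $m=4$, and $\delta(X)=31$ if $m=5$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{th.main}, we only have to bound $\delta=\delta(X)$ from above. Let $Y$ and $\delta_q$ be as in Lemma~\ref{lem.rescale}. By \eqref{f.St}, $\delta_q$ is at most the number of elements of $\Sp(Y,q)$ in $(\frac12,\frac32]$. By \eqref{f.lct}, and since $\frac32<1+\frac3m$ for $m\le5$, all these elements lie in the open interval $(\frac3m,1+\frac3m)$. Hence, by \eqref{f.Va}, $\delta$ is at most the number of triples $k\in\{1,\ldots,m-1\}^3$ with
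$$
4\le k_1+k_2+k_3\le m+2.
$$
There are $\binom{m+2}3$ triples of positive integers with the sum at most $m+2$, and we must discard $(1,1,1)$ and the three permutations of $(m,1,1)$. This leaves $\binom{m+2}3-4$, which is $16$ for $m=4$ and $31$ for $m=5$.
\end{proof}

\end{document}
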